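\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,a4wide,hyperref}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\mft}{\mathfrak t}
\newcommand{\alo}{\underline{\mathfrak a}}
\newcommand{\ahi}{\overline{\mathfrak a}}
\newcommand{\V}{\mathsf V}
\newcommand{\F}{\mathsf F}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Critical geodesics in the inhomogeneous CGM]{A series test for critical geodesics in the\\ inhomogeneous corner growth model}
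\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In last-passage percolation with exponential weights of rates $a_i+b_j$, an unattained infimum of the column parameters produces semi-infinite geodesics that run into a flat segment of the limit shape and leave every column. Emrah, Janjigian and Sepp\"al\"ainen found the limit directions of these geodesics under two additional hypotheses. We determine them for all parameter sequences. They form a deterministic interval whose endpoints are the convergence thresholds of two explicit series. The earlier formula holds above an iterated-logarithm threshold and can fail at it. We also prove that these geodesics coalesce. The main estimate is a pair of matching bounds, uniform in the parameters, for the probability that a semi-infinite geodesic passes on the atypical side of a given site.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
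\tableofcontents

\section{Introduction}

The \emph{corner growth model} places a random weight at each site of the planar lattice. Its \emph{geodesics} are the up-right paths of maximal total weight. When the weight at $(i,j)$ is exponential with rate $a_i+b_j$, the model keeps the Burke property of its homogeneous version, but its limit shape can have flat segments next to the axes \cite{EJS21}.

Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} sorted the semi-infinite geodesics of this model into three kinds. Those of the first kind have an asymptotic direction in the strictly concave part of the shape. Those of the second kind end up in a single row or column. The third kind appears when the infimum of a parameter sequence, say $(a_i)$, is not attained. Each site then has exactly one geodesic that heads into the flat segment next to the vertical axis and leaves every column. We call it the \emph{critical geodesic}. It need not have an asymptotic direction.

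Normalize the parameters so that $\inf a_i=0$, and put
\begin{equation}\label{eq:basic}
\epsilon_m=\min_{i\le m}a_i,\qquad S_m=\sum_{i\le m}a_i^{-2},\qquad \alo=\varliminf_{m\to\infty}\frac{S_m}m,\qquad \ahi=\varlimsup_{m\to\infty}\frac{S_m}m .
\end{equation}
Theorem 3.6 of \cite{EJS} expresses the limit directions of the critical geodesic through $\alo$ and $\ahi$. It assumes that $\ahi<\infty$, and that $\epsilon_m\ge m^{-1/2+\delta}$ for some $\delta>0$ and all large $m$. We know of no later result on this question. Here we remove both hypotheses, and find that the answer changes.

\subsection{Highlights of main results}
\begin{enumerate}
\item Theorem \ref{thm:main} gives the set of limit directions for \emph{every} parameter sequence, by an explicit series test.
\item By Corollary \ref{cor}, the formula of \cite{EJS} is valid whenever $m\epsilon_m^2/\log\log m\to\infty$, whether or not $\ahi$ is finite. The corollary also gives a necessary and sufficient condition for an asymptotic direction off the axis, and it settles all stationary ergodic parameters.
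\item The order $\log\log m$ is optimal. In Example \ref{ex}, $S_m/m$ converges and $m\epsilon_m^2$ is of order $\log\log m$, yet the geodesic has an interval of limit directions. In a second example both endpoints of the formula of \cite{EJS} are wrong.
\item Theorem \ref{thm:coal} shows that all critical geodesics coalesce. In \cite{EJS}, coalescence is proved for directions in the strictly concave region.
\item Theorem \ref{thm:tail} identifies the exponential order of both tails of the position of the geodesic, uniformly in the parameters.
\end{enumerate}

\subsection{Background: flat segments and deviations of geodesics}
Without curvature, the limit shape does not decide where geodesics go. There are ergodic first-passage models with polygonal shapes in which geodesics head for the corners \cite{AlBe}, and others in which they sweep out entire sides \cite{BH}. In our setting, column $i$ delays the critical geodesic by about $a_i^{-2}$ rows on average, which explains the role of $S_m$. The hypotheses of \cite{EJS} make each single delay negligible. In general the delays are random on the macroscopic scale, and rare long or short delays enlarge the set of limit directions. The resulting criterion resembles Prokhorov's condition for the strong law of large numbers \cite{Pro}.

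A series test needs tail probabilities with the correct constant in the exponent. For the exit point of the homogeneous stationary model, upper bounds \cite{Bha,EJS23} and lower bounds \cite{Sep18,SS} match up to such a constant. For finite geodesics in i.i.d.\ weights, exact constants and large deviation principles appear in \cite{Aga,AB,ABGS}. We need bounds for semi-infinite geodesics that stay accurate when a few columns dominate all the others.

\subsection{Methods}
We use the Busemann function constructed in \cite{EJS}, and the duality between geodesics and competition interfaces of the stationary model \cite{BCS,FP,Sep18}. These turn the position of the critical geodesic into an exit problem.

Our upper bound follows the method of \cite{EJS23}, which rests on an identity of Rains \cite{Rai}. We replace the Cauchy--Schwarz step of that method by Harris's inequality \cite{Har}, and this gives the correct exponent. For the lower bound we run two stationary models in opposite directions through the same weights, a device also used in \cite{BBS}, and tilt both. The Borel--Cantelli argument is the second moment method of \cite{CE}, applied after a thinning that depends on the local scale of the parameters. The proof of coalescence adapts the random walk argument of \cite{Sep18,Sep20}, as does the corresponding proof in \cite{EJS}.

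\subsection{Organization of the paper}
Section \ref{sec:model} sets up the model and quotes what we use from \cite{EJS}. The results are stated in Section \ref{sec:res}. We estimate exit probabilities in Section \ref{sec:exit}, find the limit directions in Section \ref{sec:dir}, and prove coalescence in Section \ref{sec:coal}.

\subsection{Notation and conventions}
We write $\bbN=\{1,2,\dots\}$, $e_1=(1,0)$, $e_2=(0,1)$, and $[\xi,\zeta]$ for a line segment. $\Exp(r)$ is the exponential law of rate $r$. Ties between passage times have probability zero and are ignored. We set $1/\infty=0$ and $\inf\emptyset=\infty$. The positive constants $c$ and $C$ may change from line to line. Harris's inequality says that two increasing functions of independent variables are positively correlated.

\section{The inhomogeneous model and its stationary version}\label{sec:model}

\subsection{Weights and parameters}
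Let $(a_i)_{i\in\bbN}$ and $(b_j)_{j\in\bbN}$ be real sequences with $\inf a_i+\inf b_j>0$. Assume that $n^{-1}\sum_{i\le n}\delta_{a_i}$ and $n^{-1}\sum_{j\le n}\delta_{b_j}$ converge vaguely to nonzero subprobability measures $\alpha$ and $\beta$. These are the standing assumptions of \cite{EJS}. The weights $\omega_{i,j}\sim\Exp(a_i+b_j)$ are independent. The passage time $L_{x,y}$ is the largest total weight of an up-right path from $x$ to $y$.

We assume that $\inf a_i$ is not attained, since otherwise the geodesic in question is trapped in a column \cite[Theorem 3.4]{EJS}. Adding a constant to all $a_i$ and subtracting it from all $b_j$, we arrange that
\[
a_i>0\ \text{ for all } i,\qquad \inf a_i=0,\qquad \inf b_j>0 .
\]
Results for other roots and for the other flat segment follow by shifting indices and by exchanging the two sequences. Put
\[
\bfA=\int a^{-2}\alpha(da)\in(0,\infty],\qquad \bfB=\int b^{-2}\beta(db)\in(0,\infty),\qquad V_n=\sum_{j\le n}b_j^{-2}.
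\]
Vague convergence gives $V_n=\bfB n+o(n)$, and $S_{2s}-S_s\ge cs$ for large $s$. The flat segment is $[e_2,\mfc]$, where $\mfc\in[e_2,e_1]$ has first coordinate $\bfB/(\bfA+\bfB)$.

\subsection{Critical geodesics}
The following facts are contained in Theorems 3.1 and 3.4 of \cite{EJS}.
\begin{enumerate}[label=(F\arabic*)]
\item There is a real-valued process $(\cB_{x,y})_{x,y\in\bbN^2}$ with this almost sure property. If both coordinates of $v_n$ tend to infinity and $v_n/|v_n|_1$ converges to a point of $[e_2,\mfc]$, then $L_{x,v_n}-L_{y,v_n}\to\cB_{x,y}$ for all $x,y$. In particular $\cB$ is additive.
\item For $x=(i,j)$ we have $\cB_{x,x+e_1}\sim\Exp(a_i)$ and $\cB_{x,x+e_2}\sim\Exp(b_j)$. Increments along a down-right path are independent. The increments along the first row and the first column, and the variables $\cB_{x-e_1,x}\wedge\cB_{x-e_2,x}$ for $x\ge(2,2)$, are jointly independent.
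\item Let $\pi^x$ be the up-right path from $x$ that always takes the step with the smaller increment of $\cB$. Almost surely $\pi^x$ is a geodesic, both of its coordinates tend to infinity, and its limit directions lie in $[e_2,\mfc]$. No other semi-infinite geodesic from $x$ has these properties.
\end{enumerate}
Write $\pi=\pi^{(1,1)}$, and let $T_m$ be the row in which $\pi$ steps from column $m$ to column $m+1$.

\subsection{The stationary model}
A \emph{box} is given by two lists of positive numbers, $a_1,\dots,a_m$ for its columns and $b_1,\dots,b_n$ for its rows. Let $w,z\in(-\min a_i,\min b_j)$. Under $P^{w,z}$, the sites of $\{0,\dots,m\}\times\{0,\dots,n\}$ carry independent weights
\[
I_i\sim\Exp(a_i+w)\text{ at }(i,0),\qquad J_j\sim\Exp(b_j-z)\text{ at }(0,j),\qquad u_{i,j}\sim\Exp(a_i+b_j)\text{ at }(i,j),
\]
for $i,j\ge1$, and the origin has weight zero. Let $H(v)$ be the passage time from the origin to $v$, and let $G=H(m,n)$. Then $G=G^\hor\vee G^\ver$, where $G^\hor$ and $G^\ver$ maximize over paths with first step $e_1$ and $e_2$. The event of a vertical exit is
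\[
\V=\V_{m,n}=\{G^\ver>G^\hor\}.
\]

The \emph{cell} $(i,j)$ is the unit square with northeast corner $(i,j)$. Its \emph{upper weight} and \emph{lower weight} are
\[
u_{i,j}=H(i,j)-H(i-1,j)\vee H(i,j-1)\quad\text{and}\quad H(i-1,j)\wedge H(i,j-1)-H(i-1,j-1).
\]
The \emph{Burke property} \cite[Proposition 4.7]{EJS} concerns $P^{z,z}$ and any down-right path from $(0,n)$ to $(m,0)$. It says that the increments of $H$ along the path, the lower weights of the cells below it, and the upper weights of the cells above it are independent. A horizontal increment in column $i$ is $\Exp(a_i+z)$, a vertical increment in row $j$ is $\Exp(b_j-z)$, and the weights of cell $(i,j)$ are $\Exp(a_i+b_j)$. In particular, under $P^{z,z}$ the increments of $H$ in any sub-box form a model of the same kind.

Lemma \ref{lem:dual} below shows that $P(T_m\le n)=P^{0,0}(\V_{m,n})$.

\section{Results}\label{sec:res}

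\subsection{Asymptotic directions}
For $\lambda>-\epsilon_m/2$, define
\begin{equation}\label{eq:Lambda}
\Lambda_m(\lambda)=\sum_{i\le m}\log\frac{(a_i+\lambda)^2}{a_i(a_i+2\lambda)},\qquad R_m(\lambda)=\sum_{i\le m}\frac1{(a_i+\lambda)(a_i+2\lambda)} .
\end{equation}
The function $R_m$ is decreasing, $R_m(0)=S_m$, and $\Lambda_m(\lambda)=\int_0^\lambda 2rR_m(r)\,dr\ge0$. For $t>0$ set
\[
\cI^-_m(t)=\sup_{\lambda\ge0}\{\Lambda_m(\lambda)-\lambda^2tm\},\qquad
\cI^+_m(t)=\sup_{0\le\lambda<\epsilon_m/2}\{\lambda^2tm-\Lambda_m(-\lambda)\}.
\]
The first is nonincreasing in $t$ and the second is nondecreasing. Their thresholds are
\[
\mft^-=\inf\Big\{t>0:\sum_m\frac{e^{-\cI_m^-(t)}}m=\infty\Big\},\qquad
\mft^+=\sup\Big\{t>0:\sum_m\frac{e^{-\cI_m^+(t)}}m=\infty\Big\}.
\]

\begin{theorem}\label{thm:main}
Almost surely,
\[
\varliminf_{m\to\infty}\frac{\bfB T_m}m=\mft^-\qquad\text{and}\qquad\varlimsup_{m\to\infty}\frac{\bfB T_m}m=\mft^+ .
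\]
Consequently, the limit directions of the critical geodesic are exactly the $\xi\in[e_2,e_1]$ with
\begin{equation}\label{eq:interval}
\frac{\bfB}{\mft^++\bfB}\le\xi\cdot e_1\le\frac{\bfB}{\mft^-+\bfB}.
\end{equation}
\end{theorem}

Theorem 3.6 of \cite{EJS} is \eqref{eq:interval} with $\alo$ and $\ahi$ in place of $\mft^-$ and $\mft^+$. That substitution is valid under the condition
\begin{equation}\label{eq:P}
\sum_m\frac1m\,e^{-\delta m\epsilon_m^2}<\infty\qquad\text{for every }\delta>0,
\end{equation}
which holds in particular when $m\epsilon_m^2/\log\log m\to\infty$.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item Always $\bfA\le\mft^-\le\alo\le\ahi\le\mft^+$. Under \eqref{eq:P}, $\mft^-=\alo$ and $\mft^+=\ahi$, whether these are finite or not.
\item The critical geodesic has an asymptotic direction other than $e_2$ if and only if $S_m/m$ has a finite limit and \eqref{eq:P} holds.
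\item Let $(a_i)$ be a stationary ergodic sequence of positive random variables with essential infimum $0$. For almost every realization, the critical geodesic almost surely has direction $\mfc$.
\end{enumerate}
\end{corollary}

\begin{example}\label{ex}
Let $b_j=1$ for all $j$, and let $a_i=1$ except at the indices specified below. Then $\bfA=\bfB=1$ and $\mfc=(\frac12,\frac12)$.
\begin{enumerate}
\item Fix $\gamma>0$ and let $a_{2^k}^2=\gamma\,2^{-k}\log k$ for $k\ge2$. Then $\alo=\ahi=1$, and $m\epsilon_m^2$ is of order $\log\log m$. However, $\mft^-=1$ and $\mft^+=1+4/\gamma$. The first coordinates of the limit directions fill $[\frac{\gamma}{2\gamma+4},\frac12]$.
\item Let $a_{2^k}^2=2^{-k}$ for $k\ge1$. Then $\alo=2$ and $\ahi=3$, which would suggest the interval $[\frac14,\frac13]$. In fact $\mft^-=1$ and $\mft^+=\infty$, so every point of the flat segment is a limit direction.
\end{enumerate}
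\end{example}

\subsection{Coalescence}

\begin{theorem}\label{thm:coal}
Almost surely, $\pi^x$ and $\pi^y$ coalesce for all $x,y\in\bbN^2$.
\end{theorem}

\subsection{Tail bounds}
For a box, let $\Lambda$ and $R$ be the sums \eqref{eq:Lambda} over its columns, and put
\begin{gather*}
\Theta(\lambda)=\sum_j\log\frac{(b_j-\lambda)^2}{b_j(b_j-2\lambda)},\qquad \Psi(\lambda)=\Theta(\lambda)-\Lambda(\lambda),\\
\Delta(\lambda)=\frac\lambda2\Psi'(\lambda)=\lambda^2\Big(\sum_j\frac1{(b_j-\lambda)(b_j-2\lambda)}-R(\lambda)\Big).
\end{gather*}

\begin{theorem}\label{thm:tail}
For each $\eta\in(0,1]$ there is a constant $C$ such that the following holds for every box, every $\lambda>0$ and every $N\ge C$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $2\lambda<\min b_j$, then $\log P^{0,0}(\V)\le\Psi(\lambda)$. If moreover
\[
(2+\eta)\lambda\le\min b_j,\qquad \sum_i\frac{\lambda^2}{(a_i+\lambda)^2}+\sum_j\frac{\lambda^2}{b_j^2}\le N,\qquad \Delta(\lambda)\ge3N^{2/3},
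\]
then $\log P^{0,0}(\V)\ge\Psi(\lambda)-\Delta(\lambda)-CN^{5/6}$.
\item If $2\lambda<\min a_i$, then $\log P^{0,0}(\V^c)\le-\Psi(-\lambda)$. If moreover
\[
(2+\eta)\lambda\le\min a_i,\qquad \sum_i\frac{\lambda^2}{a_i^2}+\sum_j\frac{\lambda^2}{(b_j+\lambda)^2}\le N,\qquad -\Delta(-\lambda)\ge3N^{2/3},
\]
then $\log P^{0,0}(\V^c)\ge-\Psi(-\lambda)+\Delta(-\lambda)-CN^{5/6}$.
\end{enumerate}
\end{theorem}

The term $\Delta$ vanishes at the $\lambda$ that optimizes the upper bound, so the two bounds match near that point. For instance, take constant parameters $a,b$ and $0<t<b^2/a^2$. Letting $\lambda$ decrease to the minimizer below gives
\[
\lim_{m\to\infty}\frac1m\log P^{0,0}(\V_{m,\lfloor tm\rfloor})=\min_{0<\lambda<b/2}\Big\{t\log\frac{(b-\lambda)^2}{b(b-2\lambda)}-\log\frac{(a+\lambda)^2}{a(a+2\lambda)}\Big\}.
\]

\section{Exit probabilities in the stationary model}\label{sec:exit}

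Exchanging rows with columns turns $(w,z)$ into $(-z,-w)$ and $\V$ into $\V^c$. We call this \emph{transposition}. It turns part (a) of Theorem \ref{thm:tail} into part (b), so only (a) needs proof.

\subsection{Duality and reversal}
The \emph{forward path} from $v$ is the up-right path that always steps to the neighbor with the smaller value of $H$. Two forward paths merge when they meet. The geodesic from the origin to $v$, traced backwards, always steps to the neighbor with the larger value of $H$. The event that it contains $(0,k)$ is increasing in the $J_j$ and decreasing in the $I_i$. The event $\V_{m,n}$ grows with $n$ and shrinks with $m$.

\begin{lemma}\label{lem:dual}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item A forward path translated by $(\frac12,\frac12)$ crosses no geodesic from the origin. For $0\le k<n$, the forward path from $(0,k)$ reaches column $m$ before row $n$ if and only if the geodesic to $(m,n)$ contains $(0,k+1)$.
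\item Under $P^{z,z}$, the field $\wh H(v)=H(m,n)-H((m,n)-v)$ has the law $P^{z,z}$ of the box with both lists reversed. Its boundary weights are the increments of $H$ on the north and east sides, and its upper weights are the lower weights of $H$. The event $\V$ is the same for $H$ and $\wh H$.
\item The field $H(v)=\cB_{(1,1),(1,1)+v}$ has law $P^{0,0}$ in every box. Its forward paths are the critical geodesics translated by $-(1,1)$, and $\{T_m\le n\}=\V_{m,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A forward path steps east from $(i-1,j-1)$ exactly when the geodesic to $(i,j)$ arrives from the west. The translated step then crosses the edge from $(i,j-1)$ to $(i,j)$, which no geodesic from the origin uses. North steps are symmetric. The second claim of (a) follows by asking on which side of the translated path $(m,n)$ lies.

The law of $\wh H$ in (b) is the Burke property for the path along the north and east sides. Forward paths of $H$ correspond to geodesics of $\wh H$ traced backwards, so (a) with $k=0$ gives the last claim of (b). Part (c) follows from (F2), (F3) and (a).
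\end{proof}

\subsection{Upper bounds}
Let $\phi(z)=\sum_i\log(a_i+z)-\sum_j\log(b_j-z)$. Then
\[
\Psi(\lambda)=\phi(0)-2\phi(\lambda)+\phi(2\lambda),\qquad \Delta(\lambda)=\lambda\big(\phi'(2\lambda)-\phi'(\lambda)\big).
\]
Write $J'_j=H(m,j)-H(m,j-1)$, so that $G=\sum I_i+\sum J'_j$. Changing the rates of the $I_i$ gives, for any event $F$ determined by the $I_i$,
\begin{equation}\label{eq:tilt}
E^{w,z}\big[e^{(w-z)G};F\big]=\prod_i\frac{a_i+w}{a_i+z}\;E^{z,z}\big[e^{(w-z)\sum J_j'};F\big].
\end{equation}
With the Burke property this yields Rains's identity, by the argument of \cite{EJS23}:
\begin{equation}\label{eq:rains}
E^{w,z}\big[e^{(w-z)G}\big]=e^{\phi(w)-\phi(z)}.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $0\le\mu\le z-w$. Whenever all arguments of $\phi$ lie in $(-\min a_i,\min b_j)$,
\begin{align}
\log P^{w,z}(\V)&\le\phi(z+\mu)-\phi(z)-\phi(w+\mu)+\phi(w),\label{eq:up1}\\
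\log P^{w,z}(\V^c)&\le\phi(z-\mu)-\phi(z)-\phi(w-\mu)+\phi(w).\label{eq:up2}
\end{align}
\end{lemma}

\begin{proof}
Couple all values of $(w,z)$ by scaling common exponential variables, and show the parameters as subscripts. On $\V$ we have $G_z^\ver=G_{w,z}\ge G_{w,w+\mu}$. Both $G^\ver_z$ and $G_{w,w+\mu}$ increase with the underlying variables, and $G^\ver_z\le G_{z+\mu,z}$. By Harris's inequality,
\[
P^{w,z}(\V)\le E\big[e^{\mu G^\ver_z}e^{-\mu G_{w,w+\mu}}\big]\le E\big[e^{\mu G_{z+\mu,z}}\big]\,E\big[e^{-\mu G_{w,w+\mu}}\big].
\]
Now \eqref{eq:rains} gives \eqref{eq:up1}, and transposition gives \eqref{eq:up2}.
\end{proof}

The choice $w=0$ and $z=\mu=\lambda$ gives $P^{0,0}(\V)\le P^{0,\lambda}(\V)\le e^{\Psi(\lambda)}$. This is the upper bound in Theorem \ref{thm:tail}(a).

\subsection{The lower bound}
\begin{proof}[Proof of the lower bound in Theorem \ref{thm:tail}(a)]
Multiplying all parameters by a constant does not change geodesics, so let $\lambda=1$. We omit the argument $1$ from $\Lambda,\Theta,\Psi,\Delta$. Constants depend only on $\eta$, and $N$ is large. Put
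\[
d_j=\frac1{(b_j-1)(b_j-2)},\qquad\theta_j=\log\frac{(b_j-1)^2}{b_j(b_j-2)} .
\]
Then $0\le\theta_j\le d_j\le1/\eta$ and $b_j^{-2}\le d_j\le Cb_j^{-2}$. For the box and all its sub-boxes, $|\phi''|\le CN$ on $[\frac12,2+\frac\eta2]$.

Deleting the top row lowers $\Delta$ by $d_n$. It does not increase $P^{0,0}(\V)$ and does not decrease $\Psi-\Delta$. We may therefore assume that
\begin{equation}\label{eq:bal}
3N^{2/3}\le\Delta\le4N^{2/3},
\end{equation}
and it suffices to prove $\log P^{0,0}(\V)\ge\Psi-CN^{5/6}$.

\smallskip
\noindent\underline{Step 1: an event of probability about $e^{-\Lambda}$.}
Let $H$ have law $P^{0,0}$. By Lemma \ref{lem:dual}(b), we can build a field $\wt H$ of law $P^{2,2}$ whose lower weights are the upper weights $u_{i,j}$ of $H$, and whose north and east increments are independent of $H$. Let $\wt I_i,\wt J_j,\wt u_{i,j}$ be its boundary and upper weights. The variables $I_i,J_j,\wt I_i,\wt J_j,\wt u_{i,j}$ are independent and determine both fields. Call their law $P$.

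Let $k$ be minimal with $\sum_{j\le k}d_j\ge N^{2/3}$, and let $h=2+\eta/2$. Define $Q$ by giving both $I_i$ and $\wt I_i$ the rate $a_i+1$, and giving $J_j$ the rate $b_j-h$ for $j\le k$. Then
\[
\log\frac{dP}{dQ}=-\Lambda+\sum_i(I_i-\wt I_i)+\sum_{j\le k}\Big(\log\frac{b_j}{b_j-h}-hJ_j\Big).
\]
Under $Q$, this has mean at least $-\Lambda-CN^{2/3}$ and variance at most $CN$.

Let $\Delta_l$ be the value of $\Delta$ for the first $l$ rows. Let $n_1$ be the largest $l$ with $\Delta_l\le-N^{2/3}$, or $n_1=0$ if there is none. By \eqref{eq:bal}, $n_1<n$ and
\begin{equation}\label{eq:n1}
\sum_{j>n_1}\theta_j\le\Delta-\Delta_{n_1}\le6N^{2/3}.
\end{equation}
We claim that each of the following events has $Q$-probability tending to one as $N\to\infty$, uniformly over boxes.
\begin{enumerate}[label=(\roman*)]
\item $H(0,k)-\wt H(0,k-1)>\max_{1\le i\le m}\{H(i,0)-\wt H(i-1,0)\}$.
\item The forward path of $\wt H$ from $(0,k-1)$ first meets column $m$ at a point $(m,l-1)$ with $n_1<l\le n$.
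\end{enumerate}

In (i), the left side is at least $\sum_{j\le k}(J_j-\wt J_j)$. This sum has mean at least $\frac\eta2N^{2/3}$ and variance at most $CN$. The right side is at most
\[
\max_i\Big|\sum_{i'\le i}(I_{i'}-\wt I_{i'})\Big|+\Big(\sum_i\wt I_i^{\,2}\Big)^{1/2},
\]
which has mean at most $C\sqrt N$ by Doob's inequality.

For (ii), note that $\wt H$ has law $P^{1,2}$ under $Q$, and put $\mu=N^{-1/2}$. The path in (ii) lies weakly above the forward path from the origin. If $l\le n_1$, then $\V_{m,n_1}$ therefore occurs for $\wt H$. By \eqref{eq:up1} and Taylor's formula, this has probability at most $\exp(\mu\Delta_{n_1}+C\mu^2N)\le Ce^{-N^{1/6}}$.

The path reaches row $n$ before column $m$ exactly when $\V^c$ occurs for $\wt H$ in the sub-box with origin $(0,k-1)$. That event is increasing in the increments of $\wt H$ along row $k-1$. These increments are independent of the weights in higher rows. They can only increase if $\wt J_1,\dots,\wt J_{k-1}$ are scaled down to the rates $b_j-1$, and they then become independent $\Exp(a_i+1)$ variables. Hence the event has probability at most $P^{1,2}(\V^c)$, computed in the box with rows $k,\dots,n$. That box has $\Delta\ge2N^{2/3}$, so \eqref{eq:up2} again gives the bound $Ce^{-N^{1/6}}$. This proves the claim.

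Let $\mathcal G$ be the intersection of (i) and (ii). Chebyshev's inequality for $\log dP/dQ$ now gives
\begin{equation}\label{eq:G}
P(\mathcal G)\ge\exp(-\Lambda-CN^{2/3}).
\end{equation}

Since the $u_{i,j}$ are the lower weights of $\wt H$, an up-right path from $(i,j)$ to $(m,l)$ has $u$-weight at most $\wt H(m,l-1)-\wt H(i-1,j-1)$. The path in (ii), translated by $(1,1)$, gives equality for $(i,j)=(1,k)$. So on $\mathcal G$, in the box with corner $(m,l)$,
\begin{align*}
G^\ver&\ge H(0,k)+\wt H(m,l-1)-\wt H(0,k-1)\\
&>\max_{1\le i\le m}\{H(i,0)+\wt H(m,l-1)-\wt H(i-1,0)\}\ge G^\hor .
\end{align*}
Thus $\V_{m,l}$ occurs, and hence so does $\V$. The term $i=m$ also shows that
\[
Y_l:=\sum_{j\le l}J'_j-\sum_{j<l}\wt J'_j>0,
\]
where $J'_j$ and $\wt J'_j$ are the east increments of $H$ and $\wt H$.

\smallskip
\noindent\underline{Step 2: a lower bound under $P^{0,1}$.}
Let $\sigma$ be the first $l\in(n_1,n]$ with $Y_l>0$. Step 1 shows that $\mathcal G\subset\V\cap\{\sigma\le n\}$. Under $P$ the variables $J_j'\sim\Exp(b_j)$ and $\wt J'_j\sim\Exp(b_j-2)$ are independent. By \eqref{eq:n1}, for $l>n_1$,
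\[
E e^{Y_l}=\frac{b_l}{b_l-1}\exp\Big(-\sum_{j<l}\theta_j\Big)\le2\exp(-\Theta+6N^{2/3}).
\]
By Lemma \ref{lem:dual}(b), $\V$ is a function of the $J'_j$, the north increments of $H$ and the lower weights of $H$, and it is increasing in the $J'_j$. All these variables are independent of each other and of the $\wt J'_j$. Condition on the terms of $Y_l$, which determine $\{\sigma=l\}$, and apply Harris's inequality:
\[
E\big[e^{Y_n};\V,\sigma=l\big]\ge P(\V,\sigma=l)\,Ee^{Y_n-Y_l}=P(\V,\sigma=l)\,\frac{Ee^{Y_n}}{Ee^{Y_l}} .
\]
The density $e^{Y_n}/Ee^{Y_n}$ changes the rate of $J'_j$ to $b_j-1$. So $E[e^{Y_n};\V]/Ee^{Y_n}$ equals $P^{0,1}(\V)$ for the reversed box. Sum over $l$ and use \eqref{eq:G} to get
\begin{equation}\label{eq:step2}
\log P^{0,1}(\V)\ge\Psi-CN^{2/3}
\end{equation}
for the reversed box. The hypotheses, \eqref{eq:bal} and $\Psi$ do not depend on the order of the lists. Hence \eqref{eq:step2} also holds for the original box.

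\smallskip
\noindent\underline{Step 3: the exit is close to the origin.}
Let $\kappa=N^{-1/6}$ and let $K$ be a large constant. Let $r$ be minimal with $\sum_{j\le r}d_j\ge KN^{5/6}$, or $r=n$ if there is no such index. Let $\V'$ be the event that the geodesic to $(m,n)$ contains $(0,r+1)$. It is empty if $r=n$.

Suppose $r<n$, and mark quantities of the box with rows $r+1,\dots,n$ by a circle. On $\V'$ we have $G=\sum_{j\le r}J_j+G^{\circ,\ver}$. In the scaling coupling, $G^{\circ,\ver}\le G^\circ_{2+\kappa,1+\kappa}$. As in Lemma \ref{lem:upper}, Harris's inequality and \eqref{eq:rains} give
\begin{align*}
\log P^{0,1}(\V')&\le\sum_{j\le r}\log\frac{b_j-1}{b_j-2}+\phi^\circ(2+\kappa)-\phi^\circ(1+\kappa)+\phi(0)-\phi(1)\\
&\le\Psi+\kappa(\Delta-KN^{5/6})+C\kappa^2N\le\Psi-(K-C)N^{2/3}.
\end{align*}
Fix $K$ so large that \eqref{eq:step2} also holds for $\V\setminus\V'$, with a new constant.

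\smallskip
\noindent\underline{Step 4: removing the tilt.}
Let $p(z)$ be the probability of $\V$ when $J_j\sim\Exp(b_j-z)$ for $j\le r$ and all other weights are as under $P^{0,0}$. On $\V\setminus\V'$, lowering the $J_j$ with $j>r$ does not change the geodesic. Therefore
\[
\log p(1)\ge\log P^{0,1}(\V\setminus\V')\ge\Psi-CN^{2/3}.
\]
On the other hand, \eqref{eq:up1} with $\mu=1$ gives
\[
\log p(1+\kappa)\le\log P^{0,1+\kappa}(\V)\le\Psi+\kappa\Delta+C\kappa^2N\le\Psi+CN^{2/3}.
\]
With $\Sigma=\sum_{j\le r}J_j$, we have $\log p(z)=\log E^{0,0}[e^{z\Sigma};\V]-\log E^{0,0}e^{z\Sigma}$. The first term is convex in $z$. The function $\log E^{0,0}e^{z\Sigma}$ has second derivative at most $CN^{5/6}$ on $[0,1+\kappa]$. Hence
\[
\log p(0)\ge\log p(1)-\kappa^{-1}\big(\log p(1+\kappa)-\log p(1)\big)-CN^{5/6}\ge\Psi-CN^{5/6}.\qedhere
\]
\end{proof}

\subsection{A single dominant column}
Theorem \ref{thm:tail}(b) keeps $2\lambda$ away from $\min a_i$. The next two lemmas cover the remaining case, in which the geodesic spends a long time in one column. For a box with at least one column, write $p=P^{0,0}(\V^c)$, with $p=1$ if the box has no rows.

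\begin{lemma}\label{lem:concat}
Split the columns of a box after the $m_1$th, where $0<m_1<m$, and the rows after the $n_1$th, where $0\le n_1\le n$. Let $p_1$ and $p_2$ be the values of $p$ for the southwest and northeast sub-boxes. Then $p\ge p_1p_2$.
\end{lemma}

\begin{proof}
The cases $n_1=0$ and $n_1=n$ follow from the Burke property and from monotonicity in $m$. Otherwise, let $A_1=\V^c_{m_1,n_1}$, and let $A_2$ be the event that the geodesic to $(m,n)$ contains a point $(i,n_1)$ with $i>m_1$. These events have probabilities $p_1$ and $p_2$, and $A_1\cap A_2\subset\V^c$.

Let $I'$ be the vector of increments along row $n_1$. The event $A_2$ is determined by $I'$, the $J_j$ with $j>n_1$, and the upper weights above that row. Reversing the box with corner $(m,n_1)$ shows that $A_1$ is determined by $I'$, the east increments of that box, and its lower weights. Both events are increasing in $I'$. All the listed variables are independent, by the Burke property for the path through $(0,n_1)$ and $(m,n_1)$. Now condition on $I'$ and apply Harris's inequality.
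\end{proof}

\begin{lemma}\label{lem:one}
For a box with a single column of parameter $a$, and with an absolute constant $C$,
\[
p\ge\tfrac12\exp\big(-a^2V_n/4-Ca\sqrt{V_n}\big).
\]
\end{lemma}

\begin{proof}
Here $\V^c$ is the event that $I_1>\max_j\{\sum_{l\le j}(J_l-u_{1,l})+u_{1,j}\}$. Let $Q$ give both $J_j$ and $u_{1,j}$ the rate $b_j+a/2$. Then
\[
\frac{dP^{0,0}}{dQ}=\prod_j\frac{b_j(b_j+a)}{(b_j+a/2)^2}\,\exp\Big(\frac a2\sum_j(J_j-u_{1,j})\Big),
\]
and the product is at least $e^{-a^2V_n/4}$. With $Q$-probability at least $\frac12$, all partial sums of $J_j-u_{1,j}$ and all $u_{1,j}$ are at most $C\sqrt{V_n}$ in absolute value. Independently, $I_1>2C\sqrt{V_n}$ with probability $e^{-2Ca\sqrt{V_n}}$.
\end{proof}

\subsection{Decorrelation of scales}
Let $1\le s<n/2$. Among paths from the origin to $(m,n)$, let $D$ be the largest weight of one that contains $(0,2s)$ minus the largest weight of one that avoids $(0,s+1)$. Then
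\begin{equation}\label{eq:D}
\{\text{the geodesic to $(m,n)$ contains }(0,2s+1)\}\subset\{D>0\}\subset\V .
\end{equation}
Under $P^{0,0}$, the event on the left has the probability of $\V$ in the box with rows $2s+1,\dots,n$.

\begin{lemma}\label{lem:mix}
Let $m'\le m$ and $n'\le s$. Let $E'$ be determined by the weights in the box with corner $(m',n')$, and let $\F$ be determined by the $I_i$ with $i>m'$. Under $P=P^{0,0}$, with an absolute constant $C$,
\[
P(E'\cap\F\cap\{D>0\})\le P(E')\,P(\F\cap\{D>0\})+CP(\F)\Big(\frac{S_{m'}+V_{n'}}{V_{2s}-V_s}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Resample the weights in the small box, obtaining $H^*$ and $D^*$. The event $\F\cap\{D^*>0\}$ is independent of $E'$ and has the same probability as $\F\cap\{D>0\}$. Let $h$ be the maximum of $|H-H^*|$ over the north and east sides of the small box. Every path leaves the small box through these sides, so $|D-D^*|\le2h$. Along each side, $H$ is a sum of independent increments by the Burke property. Doob's inequality gives $Eh\le C(S_{m'}+V_{n'})^{1/2}$.

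It remains to bound $P(\F,\,0<D\le2h)$. Write $D=\Sigma+Z$ with $\Sigma=\sum_{s<j\le2s}J_j$. Then $\Sigma$ is independent of $(Z,h,\F)$, and $h$ is independent of $\F$. The density of $\Sigma$ is log-concave, so it is bounded by the reciprocal of the standard deviation $(V_{2s}-V_s)^{1/2}$ \cite[Lemma 5.5]{LV}. The bound follows.
\end{proof}

\section{Asymptotic directions}\label{sec:dir}

We work with the field $H$ of Lemma \ref{lem:dual}(c). Constants may now depend on the parameter sequences and on the fixed numbers $t$ and $\delta$ below, but not on $k$ or $N_0$.

Consider a box whose rows form an interval of length $\ell$ inside $[1,Cm]$. For small $|\lambda|$, each term of $\lambda^{-2}\Theta(\lambda)$ is $b_j^{-2}(1+O(|\lambda|))$, so
\begin{equation}\label{eq:rows}
\Theta(\lambda)=\lambda^2\big(\bfB\ell+O(|\lambda|m)+o(m)\big).
\end{equation}
In the same way, if $\lambda\to0$ as $m\to\infty$, then
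\begin{equation}\label{eq:rows2}
\Delta(\lambda)=\lambda^2\big(\bfB\ell-R(\lambda)+o(m)\big),\qquad \Psi(\lambda)-\Delta(\lambda)=\lambda^2R(\lambda)-\Lambda(\lambda)+o(\lambda^2m).
\end{equation}

\subsection{Convergent series}\label{sec:conv}
Let $0<t_1<t_2<t<\mft^-$ and $q>1$. Choose $m_k\in[q^k,q^{k+1})$ to maximize $\cI^-_m(t)$. Then $\sum_ke^{-\cI^-_{m_k}(t)}<\infty$. Let $n=\lfloor t_1m/\bfB\rfloor$. By \eqref{eq:rows}, there is $\lambda_0\in(0,\inf b_j/2)$ such that $\Theta(\lambda)\le\lambda^2t_2m$ for $0\le\lambda\le\lambda_0$ and large $m$.

If the supremum defining $\cI_m^-(t)$ is attained in $[0,\lambda_0]$, Theorem \ref{thm:tail}(a) gives $P(T_m\le n)\le e^{-\cI^-_m(t)}$. Otherwise $R_m\ge tm$ on $[0,\lambda_0]$, and the choice $\lambda=\lambda_0$ gives $P(T_m\le n)\le e^{-(t-t_2)\lambda_0^2m}$. By the Borel--Cantelli lemma, $\bfB T_{m_k}>t_1m_k$ eventually. Since $T_m$ is nondecreasing, $\varliminf\bfB T_m/m\ge t_1/q^2$. Hence $\varliminf\bfB T_m/m\ge\mft^-$ almost surely.

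Next let $t_1>t>\mft^+$ and $n=\lfloor t_1m/\bfB\rfloor$. Since $\epsilon_m\to0$, \eqref{eq:rows} gives $\Theta(-\lambda)\ge\lambda^2tm$ for all $0\le\lambda<\epsilon_m/2$ when $m$ is large. Theorem \ref{thm:tail}(b) then gives $P(T_m>n)\le e^{-\cI_m^+(t)}$. The same subsequence argument shows that $\varlimsup\bfB T_m/m\le\mft^+$ almost surely.

\subsection{A Borel--Cantelli lemma}

\begin{lemma}\label{lem:BC}
Let $E_k$ be events and $N_k\ge1$ numbers, indexed by a subset of $\bbN$. Suppose that $\sum_kP(E_k)N_k^{-3}=\infty$. Suppose also that, for some $C$,
\begin{equation}\label{eq:pair}
P(E_l\cap E_k)\le P(E_k)\big(P(E_l)+2^{-(k-l)/8}\big)\qquad\text{whenever }k-l\ge C(N_k\vee N_l)^2 .
\end{equation}
Then almost surely infinitely many $E_k$ occur.
\end{lemma}

\begin{proof}
Fix $k_0$, and let $M_N$ be the sum of $P(E_k)$ over $k\ge k_0$ with $N_k\le N$. If $M_N=O(N^2)$, then summing over dyadic ranges of $N_k$ contradicts the first hypothesis. So $\sup_NM_N/N^2=\infty$. Split the indices counted in $M_N$ into residue classes modulo $\lceil CN^2\rceil$. This produces finite sets of indices $k\ge k_0$ on which \eqref{eq:pair} applies to every pair, and whose total probability $M$ is arbitrarily large.

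The number $X$ of these events that occur has $EX=M$ and $EX^2\le M^2+C'M$, with $C'$ absolute. Thus $P(X>0)\ge M/(M+C')$. It follows that $P(\bigcup_{k\ge k_0}E_k)=1$ for every $k_0$.
\end{proof}

\subsection{The lower limit}\label{sec:low}
Assume $\mft^-<\infty$, and fix $t>\mft^-$ and $\delta\in(0,1)$. We show that almost surely $\bfB T_m\le(t+4\delta)m$ infinitely often.

\smallskip
\noindent\underline{Choice of scales.}
Choose $m_k\in[2^k,2^{k+1})$ to minimize $\cI^-_m(t)$, and call the minimum $\cI_k$. Then $\sum_ke^{-\cI_k}=\infty$. This remains true if we keep only large $k$ with $\cI_k\le k$, and we do so. Write $m=m_k$ and let $N_0$ be a large constant. Let $\lambda$ be the least number $\ge\sqrt{N_0/m}$ with $R_m(\lambda)\le(t+\delta)m$, and put $N_k=\lambda^2m$. By the definition of $\cI_k$,
\begin{equation}\label{eq:LI}
\Lambda_m(\lambda)\le\cI_k+tN_k .
\end{equation}
If $N_k>N_0$, then $R_m(\lambda)=(t+\delta)m$. In that case $\Lambda_m(\lambda)\ge(t+\delta)N_k$, and so $N_k\le k/\delta$. Hence $\lambda\to0$ as $k\to\infty$.

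Let $n=\lfloor(t+4\delta)m/\bfB\rfloor$ and $s=\lfloor\delta m/\bfB\rfloor$, and define $D$ as in \eqref{eq:D}. By \eqref{eq:rows2}, the box with rows $2s+1,\dots,n$ has $\Delta(\lambda)\ge\delta N_k/2$. Also $\sum_i(a_i+\lambda)^{-2}\le2R_m(\lambda)$. So Theorem \ref{thm:tail}(a) applies to this box with $\eta=1$ and $N=CN_k$. For large $N_0$ and $k$, it gives
\begin{equation}\label{eq:Dlow}
\log P(D>0)\ge-\Lambda_m(\lambda)+\lambda^2R_m(\lambda)-\delta N_k/2 .
\end{equation}

\smallskip
\noindent\underline{Columns with small parameters.}
The probability in \eqref{eq:Dlow} can be far smaller than $e^{-CN_k}$, because of the columns in $\mathcal H=\{i\le m:a_i\le\lambda\}$. We account for these separately. There are at most $6\lambda^2R_m(\lambda)\le CN_k$ of them. For a large constant $K$, let
\[
y=KN_k/\lambda,\qquad\F=\{I_i\le y\text{ for all }i\in\mathcal H\},\qquad E_k=\F\cap\{D>0\}\subset\{T_m\le n\}.
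\]
Raise the vertical boundary parameter to $\lambda$. Since $G^\ver$ does not involve the $I_i$, Harris's inequality conditional on the $I_i$ gives
\[
P(\V\setminus\F)\le E^{0,\lambda}\big[e^{\lambda G^\ver}\big]\,E^{0,\lambda}\big[e^{-\lambda G};\F^c\big].
\]
The first factor is at most $e^{\phi(2\lambda)-\phi(\lambda)}$. By \eqref{eq:tilt} and the Cauchy--Schwarz inequality, the second is at most
\[
\prod_{i\le m}\frac{a_i}{a_i+\lambda}\prod_{j\le n}\Big(\frac{b_j-\lambda}{b_j+\lambda}\Big)^{1/2}\big(|\mathcal H|e^{-\lambda y}\big)^{1/2}\le e^{\phi(0)-\phi(\lambda)+CN_k-KN_k/2}.
\]
As $\Theta(\lambda)\le CN_k$, we obtain $P(\V\setminus\F)\le\exp(-\Lambda_m(\lambda)+CN_k-KN_k/2)$. Comparing with \eqref{eq:Dlow}, we can fix $K\ge1$ so that $P(E_k)\ge\frac12P(D>0)$.

Combine this with \eqref{eq:LI} and \eqref{eq:Dlow}. If $N_k>N_0$, then $P(E_k)\ge\frac12e^{-\cI_k+\delta N_k/2}$. If $N_k=N_0$, then $P(E_k)\ge\frac12e^{-\cI_k-(t+1)N_0}$. Therefore $\sum_kP(E_k)N_k^{-3}=\infty$.

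Next, $P(\F)\le\prod_{i\in\mathcal H}a_iy=(KN_k)^{|\mathcal H|}\prod_{i\in\mathcal H}(a_i/\lambda)$. A column in $\mathcal H$ contributes a factor at least $a_i/(2\lambda)$ to $e^{-\Lambda_m(\lambda)}$. The other columns together contribute at most $2\lambda^2R_m(\lambda)\le CN_k$ to $\Lambda_m(\lambda)$. With \eqref{eq:Dlow}, this gives
\begin{equation}\label{eq:gate}
P(\F)\le e^{CN_k^2}P(E_k).
\end{equation}

\smallskip
\noindent\underline{Pairs of scales.}
Let $l<k$, and mark the quantities of scale $l$ by primes. Put $N=N_k\vee N_l$ and $\rho=m'/m\le2^{1-(k-l)}$. Assume that $k-l\ge CN^2$ with $C$ large. Then $n'\le s$ and $\lambda<(mm')^{-1/4}\le\lambda'$. We claim that
\begin{equation}\label{eq:claim}
P(E_l\cap E_k)\le P(E_l)P(E_k)+CN\rho^{1/4}P(\F).
\end{equation}

Suppose first that $a_i\le(mm')^{-1/4}$ for some $i\le m'$. Then $i\in\mathcal H'$, so $E_l\subset\{I_i\le y'\}$. We have $y'\le KN\sqrt{m'}$ and $y\ge\sqrt m$. Whether or not $i\in\mathcal H$,
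\[
P(I_i\le y'\mid\F)\le\frac{a_iy'}{1-e^{-a_iy}}\le y'\Big(a_i+\frac1y\Big)\le CN\rho^{1/4}.
\]
Since $E_k\subset\F$, this proves \eqref{eq:claim}.

Suppose instead that $\epsilon_{m'}>(mm')^{-1/4}$. Then $\F$ involves only the $I_i$ with $i>m'$. Moreover $\lambda'/\epsilon_{m'}\le\sqrt N\rho^{-1/4}$, so
\[
S_{m'}\le(1+2\lambda'/\epsilon_{m'})^2R_{m'}(\lambda')\le CN\rho^{1/2}m .
\]
As $V_{n'}\le C\rho m$ and $V_{2s}-V_s\ge cm$, Lemma \ref{lem:mix} proves \eqref{eq:claim}.

Together, \eqref{eq:gate} and \eqref{eq:claim} give \eqref{eq:pair}. By Lemma \ref{lem:BC}, infinitely many $E_k$ occur. Letting $t\downarrow\mft^-$ and $\delta\downarrow0$ shows that $\varliminf\bfB T_m/m\le\mft^-$ almost surely.

\subsection{The upper limit}\label{sec:high}
Suppose first that $\ahi=\infty$, and take $\lambda=m^{-1/2}$. With $x_i=\lambda/a_i$ and $X=\sum x_i^2=S_m/m$,
\[
e^{\Lambda_m(\lambda)}=\prod_i\Big(1+\frac{x_i^2}{1+2x_i}\Big)\ge\frac X{1+2\sqrt X}.
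\]
By Theorem \ref{thm:tail}(a) and \eqref{eq:rows}, $P(T_m\le tm)\to0$ along a subsequence, for every $t$. Hence $\varlimsup T_m/m=\infty$ almost surely.

From now on $S_m\le Cm$. Fix $0<t<\mft^+$ and $0<\delta<t/5$, and put $t_1=t-2\delta$ and $\eta=\delta/(4t)$. We show that almost surely $\bfB T_m>(t-4\delta)m$ infinitely often.

\smallskip
\noindent\underline{Choice of scales.}
Choose $m=m_k\in[2^k,2^{k+1})$ to minimize $\cI_m^+(t)$, and call the minimum $\cI_k$. Then $\sum_ke^{-\cI_k}=\infty$. Let $\lambda$ be the least number $\ge\sqrt{N_0/m}$ such that $(2+\eta)\lambda\ge\epsilon_m$ or $R_m(-\lambda)\ge t_1m$. Put $N_k=\lambda^2m$. Note that $\lambda\to0$.

Let $s=\lfloor1/(K\lambda^2)\rfloor$, where the constant $K$ is so large that $\lambda^2S_{2s}\le1/16$. Then $a_i\ge4\lambda$ for $i\le2s$. These columns contribute at most $1$ to $\Lambda_m(-\lambda)$ and to $\lambda^2R_m(-\lambda)$. Let $n=\lfloor(t-4\delta)m/\bfB\rfloor$, and let $p_k$ be the value of $p$ for the box with columns $2s+1,\dots,m$ and rows $1,\dots,n$. We claim that, for large $N_0$ and $k$,
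\begin{equation}\label{eq:pk}
p_k\ge e^{-CN_k},\qquad\text{and}\qquad p_k\ge e^{-\cI_k+\delta N_k}\ \text{ if }N_k>N_0 .
\end{equation}
There are three cases.

\emph{Case 1: $(2+\eta)\lambda>\epsilon_m$.} Then $N_k=N_0$. Since $\epsilon_m<4\lambda$, a column with parameter $\epsilon_m$ lies in the box. Give all $n$ rows to this column. Lemmas \ref{lem:concat} and \ref{lem:one} yield $p_k\ge e^{-CN_0}$.

\emph{Case 2: $(2+\eta)\lambda\le\epsilon_m$ and $R_m(-\lambda)\ge t_1m$.} By \eqref{eq:rows2}, the box has $-\Delta(-\lambda)\ge\delta N_k$. Theorem \ref{thm:tail}(b) with $N=CN_k$ gives
\[
\log p_k\ge\Lambda_m(-\lambda)-\lambda^2R_m(-\lambda)-\delta N_k .
\]
Here $R_m(-\lambda)\le CS_m\le Cm$, which proves the first bound in \eqref{eq:pk}. If $N_k>N_0$, then $R_m(-\lambda)=t_1m$. The second bound follows because $\cI_k\ge tN_k-\Lambda_m(-\lambda)$.

\emph{Case 3: $(2+\eta)\lambda=\epsilon_m$ and $R_m(-\lambda)<t_1m$.} Again some column $i_0$ of the box has parameter $\epsilon_m$. It contributes at most $C$ to $\Lambda_m(-\lambda)$. Let $R^{(1)},\Lambda^{(1)}$ and $R^{(3)},\Lambda^{(3)}$ be the sums \eqref{eq:Lambda} at $-\lambda$ over the columns of the box to the left and to the right of $i_0$. Form three consecutive boxes from these two groups and from column $i_0$, omitting an empty group. Their numbers of rows are
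\[
n_\nu=\big\lfloor(R^{(\nu)}-\delta m)^+/\bfB\big\rfloor\quad(\nu=1,3),\qquad n_2=(n-n_1-n_3)^+ .
\]
The total is at least $n$, so $p_k$ is at least the product of their three values of $p$, by Lemma \ref{lem:concat}. Each outer box satisfies
\[
\log p\ge\Lambda^{(\nu)}-\lambda^2R^{(\nu)}-o(N_k)-CN_k^{5/6}.
\]
If $n_\nu>0$, this is Theorem \ref{thm:tail}(b) with \eqref{eq:rows2}. If $n_\nu=0$, it holds because $p=1$ and $\Lambda^{(\nu)}\le\lambda^2R^{(\nu)}$.

For the middle box, $\bfB n_2\le t_1m-R^{(1)}-R^{(3)}+C$ and $\epsilon_m^2/4\le(1+2\eta)\lambda^2$. Lemma \ref{lem:one} gives
\[
\log p\ge-\lambda^2\big(t_1m-R^{(1)}-R^{(3)}\big)-2\eta tN_k-o(N_k)-C\sqrt{N_k}.
\]
Adding the three bounds and using $2\eta t=\delta/2$, we get $\log p_k\ge\Lambda_m(-\lambda)-t_1N_k-\delta N_k$. As in Case 2, this implies \eqref{eq:pk}.

\smallskip
\noindent\underline{Pairs of scales.}
Define $D$ by transposing \eqref{eq:D}, so that it compares paths containing $(2s,0)$ with paths avoiding $(s+1,0)$. Let $E_k=\{D>0\}$. Then $E_k\subset\{T_m>n\}$ and $P(E_k)\ge p_k$. By \eqref{eq:pk}, $\sum_kP(E_k)N_k^{-3}=\infty$.

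Use primes, $N$ and $\rho$ as in Section \ref{sec:low}. We have $s\ge cm/N$. So if $k-l\ge CN^2$, then $m'\le s$ and $n'\le n$. Also $S_{m'}+V_{n'}\le Cm'$ and $S_{2s}-S_s\ge cs$. The transposed Lemma \ref{lem:mix}, with $\F$ the whole space, gives
\[
P(E_l\cap E_k)\le P(E_l)P(E_k)+C\sqrt{N\rho}.
\]
Since $P(E_k)\ge e^{-CN}$, condition \eqref{eq:pair} holds. By Lemma \ref{lem:BC}, infinitely many $E_k$ occur. Hence $\varlimsup\bfB T_m/m\ge\mft^+$ almost surely.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sections \ref{sec:conv}, \ref{sec:low} and \ref{sec:high} identify both limits. In column $m$, the path $\pi$ occupies the rows from $T_{m-1}$ to $T_m$. So the extreme limit directions are the endpoints of \eqref{eq:interval}. The limit directions of a nearest-neighbor path form an interval, which completes the proof.
\end{proof}

\subsection{The corollary and the examples}
The monotonicity of $R_m$ gives, for $\lambda\ge0$ in the respective domains,
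\begin{equation}\label{eq:quad}
\Lambda_m(\lambda)\le\lambda^2S_m\le\Lambda_m(-\lambda),\qquad\text{and hence}\qquad \cI_m^+(t)\le\tfrac14\epsilon_m^2(tm-S_m)^+ .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The bound $\bfA\le\mft^-$ follows from Theorem \ref{thm:main} and (F3). Let $q>1$. If $S_m\le tm$, then \eqref{eq:quad} gives $\cI^-_{m'}(qt)=0$ for $m/q\le m'\le m$. If $S_m\ge tm$, it gives $\cI^+_{m'}(t/q)=0$ for $m\le m'\le qm$. Therefore $\mft^-\le\alo$ and $\ahi\le\mft^+$.

For $|\lambda|=\kappa\epsilon_m$ with $\kappa$ small, $\Lambda_m(\lambda)=\lambda^2S_m(1+O(\kappa))$. So if $t<\alo$, then $\cI^-_m(t)\ge cm\epsilon_m^2$ for large $m$. If $t>\ahi$, the same bound holds for $\cI_m^+(t)$. Under \eqref{eq:P}, the corresponding series converge.

(b) Sufficiency follows from (a). Conversely, suppose $\mft^-=\mft^+=t<\infty$. Then $S_m/m\to t$ by (a). By \eqref{eq:quad}, $\cI_m^+(t+\delta)\le\delta m\epsilon_m^2$ for large $m$. The series at $t+\delta$ converges, and \eqref{eq:P} follows.

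(c) If $\bfA=\infty$, then $\mfc=e_2$ and (F3) applies. Otherwise $S_m/m\to\bfA$ by the ergodic theorem. Averaging over the parameters,
\[
E\sum_m\frac1me^{-\delta m\epsilon_m^2}\le\sum_mEe^{-\delta ma_1^2}\le\frac{\bfA}\delta .
\]
So \eqref{eq:P} holds almost surely, and (a) gives $\mft^-=\mft^+=\bfA$.
\end{proof}

In Example \ref{ex}(1), the exceptional columns contribute $o(m)$ to $S_m$. Thus $\mft^-=1$ by Corollary \ref{cor}(a). For $\lambda=\kappa\epsilon_m$ with fixed $\kappa<\frac12$, we have $\Lambda_m(-\lambda)=(1+o(1))\lambda^2m$. With \eqref{eq:quad}, this shows that for $t>1$ and $2^k\le m<2^{k+1}$,
\[
\cI_m^+(t)=(1+o(1))\,\frac{(t-1)\gamma}4\cdot\frac m{2^k}\,\log k .
\]
The series converges if $(t-1)\gamma>4$ and diverges if $(t-1)\gamma<4$.

In Example \ref{ex}(2), $m\epsilon_m^2\le2$. So $\cI_m^+(t)\le t/2$ and $\mft^+=\infty$. An exceptional column contributes at most $\lambda/(2a_i)$ to $\Lambda_m(\lambda)$, which gives $\Lambda_m(\lambda)\le\lambda^2m+2\lambda\sqrt m$. Hence $\cI_m^-(t)\le1/(t-1)$ for $t>1$, and $\mft^-=1$.

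\section{Coalescence}\label{sec:coal}

\begin{proof}[Proof of Theorem \ref{thm:coal}]
Take $H$ from Lemma \ref{lem:dual}(c). Every forward path from $\{0,\dots,r\}^2$ runs weakly between the forward paths from $(0,r)$ and $(r,0)$. It therefore suffices to show that these two meet almost surely, for each $r$.

The upper weights $u_{i,j}$ of $H$ have the same joint law as the $\omega_{i,j}$, and they are independent of the boundary weights. Let $L^u$ and $\cB^u$ be their passage times and the process given by (F1).

Suppose that the two forward paths do not meet. Then every sufficiently distant antidiagonal contains a lattice point between their translates by $(\frac12,\frac12)$. By Lemma \ref{lem:dual}(a), the geodesic of $H$ to such a point leaves the axes within distance $r$ of the origin. So there is a sequence $v_n$ of such points whose geodesics all leave the axes along the same edge, from a boundary site $x'$ to a site $x\in\bbN^2$. By (F3), both coordinates of $v_n$ tend to infinity. Passing to a subsequence, $v_n/|v_n|_1$ converges to a point of $[e_2,\mfc]$.

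For each $j$ and all large $n$,
\[
H(x')+L^u_{x,v_n}=H(v_n)\ge H(0,j)+L^u_{(1,j),v_n}.
\]
Let $n\to\infty$ and apply (F1) to the weights $u$. This gives
\[
H(0,j)-\cB^u_{(1,1),(1,j)}\le H(x')-\cB^u_{(1,1),x}\qquad\text{for all }j .
\]
The left side is at least $\sum_{l<j}\big(J_l-\cB^u_{(1,l),(1,l+1)}\big)$. By (F2), the summands are independent, and each is the difference of two independent $\Exp(b_l)$ variables. They are centered, their fourth moments are bounded, and their variances sum to $2V_{j-1}\sim2\bfB j$. By the central limit theorem and Kolmogorov's zero--one law, the partial sums are almost surely unbounded above. Hence the two paths fail to meet only on a null event.
\end{proof}

\end{document}
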